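\documentclass[a4paper,11pt]{amsart}

\usepackage[english]{babel}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{hyperref}
\usepackage{geometry}

\title[On critically good and simple good reduction]{On critically good and simple good reduction for endomorphisms of the projective line: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newtheorem{Teo}{Theorem}[section]
\newtheorem{Prop}[Teo]{Proposition}
\newtheorem{Lemma}[Teo]{Lemma}
\theoremstyle{definition}
\newtheorem{Def}[Teo]{Definition}
\newtheorem{Esempio}[Teo]{Example}
\newtheorem{Oss}[Teo]{Remark}
\newcommand{\Qb}{\overline{\mathbb{Q}}}
\newcommand{\SR}{\mathbb{P}^1}
\newcommand{\Ram}{\mathcal{R}_{\Phi}}
\DeclareMathOperator{\ord}{ord}

\begin{document}

\begin{abstract}\noindent
Consider a rational map $\Phi$ of degree $\geq 2$ over a number field, and a finite place $v$ at which its reduction is separable. Canci, Peruginelli and Tossici proved that $\Phi$ has critically good reduction at $v$ exactly when its degree does not drop and its branch points stay distinct modulo $v$. We deduce both implications from one elementary inequality, obtained by counting the zeros of a Wronskian in a single residue class. The same inequality shows that the degree does not drop as soon as congruent ramification points have equal images.
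\end{abstract}
\maketitle

\section{Introduction}

We fix a number field $K$, a finite place $v$ of $K$ and an extension of $v$ to $\Qb$. Let $O\subset\Qb$ be the valuation ring and $k$ its residue field, which is algebraically closed. A subscript $v$ denotes reduction modulo $v$, whether of a polynomial over $O$, of a point of $\SR=\SR(\Qb)$ or of a set of points. The \emph{residue class} of $\xi\in\SR(k)$ is the set of all $P\in\SR$ with $P_v=\xi$.

An endomorphism $\Phi$ of $\SR$ of degree $d\geq 2$ can be written as $\Phi=[F:G]$, with $F,G\in O[X,Y]$ coprime forms of degree $d$ and $(F_v,G_v)\neq(0,0)$. Its reduction $\Phi_v$ is the map obtained from $[F_v:G_v]$ by cancelling common factors. It is \emph{separable} if it is a nonconstant rational function with nonzero derivative. We write $\Ram\subset\SR$ for the set of ramification points of $\Phi$.

Two notions of good reduction are in play. The first is due to Szpiro and Tucker \cite{SzT}, the second to Morton and Silverman \cite{MoS}.

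\begin{Def}\label{CGR}
The map $\Phi$ has \emph{critically good reduction} (C.G.R.) at $v$ if reduction is injective both on its ramification points and on its branch points:
\begin{itemize}
\item[1)] $\#\Ram=\#(\Ram)_v$;
\item[2)] $\#\Phi(\Ram)=\#(\Phi(\Ram))_v$.
\end{itemize}
\end{Def}

\begin{Def}
The map $\Phi$ has \emph{simple good reduction} (S.G.R.) at $v$ if $\deg\Phi_v=\deg\Phi$, that is, if $F_v$ and $G_v$ have no common zero in $\SR(k)$.
\end{Def}

Szpiro and Tucker showed that C.G.R.\ implies S.G.R.\ when there are $2d-2$ distinct ramification points and certain leading coefficients are units. The general comparison is the main theorem of Canci, Peruginelli and Tossici \cite{CPT}.

\begin{Teo}[{\cite[Theorem 1.5]{CPT}}]\label{main}
For an endomorphism $\Phi$ of $\SR$ of degree $\geq2$, defined over $K$ and with $\Phi_v$ separable, these two conditions are equivalent:
\begin{itemize}
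\item[a)] $\Phi$ has C.G.R.\ at $v$;
\item[b)] $\Phi$ has S.G.R.\ at $v$ and $\#\Phi(\Ram)=\#(\Phi(\Ram))_v$.
\end{itemize}
\end{Teo}

The purpose of this note is to give a simpler proof. Each of a) and b) implies at once that
\begin{equation}\tag{$*$}\label{star}
\text{if }P,Q\in\Ram\text{ and }P_v=Q_v,\text{ then }\Phi(P)=\Phi(Q).
\end{equation}
Both implications are therefore contained in the following slightly stronger statement.

\begin{Prop}\label{key}
Let $\Phi$ be an endomorphism of $\SR$ of degree $\geq 2$ over $\Qb$. If $\Phi_v$ is separable and \eqref{star} holds, then $\Phi$ has S.G.R.\ at $v$ and $\#\Ram=\#(\Ram)_v$.
\end{Prop}

In particular, when $\Phi_v$ is separable, condition 1) alone implies S.G.R.

The only earlier proof of Theorem \ref{main} known to us is the original one; the later paper \cite{Canci} quotes the theorem and applies it.\footnote{Our numbering and our description of the proof follow the arXiv text of \cite{CPT} of March 2011. In \cite{Canci} the result is cited as Theorem 1.6.} That proof treats the two implications by different methods. For a)\,$\Rightarrow$\,b), it establishes invariance under ${\rm PGL}_2$ of the valuation ring, moves pairs of ramification points and of branch points to $0$ and $\infty$, and passes through an auxiliary characterization of C.G.R.\ \cite[Lemma 2.6]{CPT}. For b)\,$\Rightarrow$\,a), it compares the Riemann--Hurwitz formulas for $\Phi$ and $\Phi_v$, allowing for wild ramification and following the ramification indices under reduction. Our proof normalizes a single point and counts roots of polynomials in its residue class. It needs neither the auxiliary characterization nor the Riemann--Hurwitz formula, and it relies on no result from the literature.

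The ingredients have precedents. The Wronskian $f'g-fg'$ of $\Phi=f/g$ and its reduction are already used in \cite{SzT} and \cite{CPT}. Counting the distinct roots of $f$ by means of this Wronskian is the device in the usual proof of the Mason--Stothers theorem \cite{Mason, Stothers}. Faber \cite[\S3.3]{Faber} relates the number of critical points in a disk to its surplus multiplicity, which for a residue class is the order of vanishing of the common factor of $f_v$ and $g_v$. Our inequality is an elementary relative of his count, and may also be seen as a local form of the Riemann--Hurwitz comparison in \cite{CPT}. A global comparison of that kind is used in \cite[\S4]{Belyi} to show that separable reduction implies S.G.R.\ for normalized Belyi maps. What we add is the observation that, under \eqref{star}, one local count excludes both a collision of ramification points and a drop in degree.

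\section{Proof of main results}

Put $f(x)=F(x,1)$ and $g(x)=G(x,1)$, so that $\Phi=f/g$, and let
$$W=f'g-fg'\in O[x].$$
Since $\Phi'=W/g^2$, $(1/\Phi)'=-W/f^2$ and $f,g$ have no common root, the roots of $W$ are the finite ramification points of $\Phi$. Moreover $W_v=f_v'g_v-f_vg_v'$. Hence, if $\Phi_v=f_v/g_v$ is separable, then $f_v$, $g_v$ and $W_v$ are all nonzero.

We recall, with its proof, a standard form of Gauss's lemma.

\begin{Lemma}\label{count}
Let $h\in O[x]$ with $h_v\neq0$, and let $\xi\in k$. Then $\ord_\xi h_v$ is the number of roots of $h$ in the residue class of $\xi$, counted with multiplicity.
\end{Lemma}

\begin{proof}
Write $h=c\prod_i(b_ix-a_i)$ with $\min\{v(a_i),v(b_i)\}=0$. Each linear factor has nonzero reduction, hence so does their product, and therefore $c$ is a unit. The reduction of the $i$-th factor has a simple zero at $\xi$ if the root $[a_i:b_i]$ reduces to $\xi$, and does not vanish at $\xi$ otherwise.
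\end{proof}

\begin{proof}[Proof of Proposition \ref{key}]
Let $\xi\in\SR(k)$ and let $D$ be its residue class. We must show that $D$ contains at most one ramification point and that $\xi$ is not a common zero of $F_v$ and $G_v$. Choose $P\in D$, taking a ramification point if $D$ contains one.

We are free to exchange $X$ and $Y$, to exchange $F$ and $G$, and to replace $F$ by $F-cG$ with $c\in O$. Indeed, these changes of coordinate commute with reduction and remain invertible over $k$, so they affect neither the hypotheses nor the claim. With the first we arrange that $\xi\neq\infty$, with the second that $\Phi(P)\in O$, and with the third that $\Phi(P)=0$.

Let $r$ be the number of \emph{distinct} roots of $f$ in $D$; then $r\geq1$, since $f(P)=0$. By \eqref{star}, every root of $W$ in $D$ is a root of $f$. At a root of $f$ of multiplicity $e$, the polynomial $W$ has order exactly $e-1$, because $g$ does not vanish there and the characteristic is zero. Thus Lemma \ref{count} gives
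\begin{equation}\label{up}
\ord_\xi W_v=\ord_\xi f_v-r.
\end{equation}
On the other hand, in any characteristic, differentiation lowers the order of vanishing by at most one. So $W_v=f_v'g_v-f_vg_v'$ satisfies
\begin{equation}\label{down}
\ord_\xi W_v\geq\ord_\xi f_v+\ord_\xi g_v-1.
\end{equation}
Comparing \eqref{up} and \eqref{down}, we obtain
$$r+\ord_\xi g_v\leq1.$$
Hence $r=1$ and $g_v(\xi)\neq0$. The first conclusion shows that no point of $D$ other than $P$ is ramified, and the second that $\xi$ is not a zero of $G_v$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Condition 2) of Definition \ref{CGR} is part of both a) and b). By Proposition \ref{key} it therefore suffices to check that each of a) and b) implies \eqref{star}. Let $P,Q\in\Ram$ with $P_v=Q_v$.

Under a) we have $P=Q$. Under b), write $P=[s:t]$ with $\min\{v(s),v(t)\}=0$. By S.G.R., $F(s,t)$ and $G(s,t)$ do not both reduce to zero, so $\Phi(P)_v=\Phi_v(P_v)$. The same holds for $Q$. The branch points $\Phi(P)$ and $\Phi(Q)$ thus have the same reduction, and by 2) they are equal.
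\end{proof}

\begin{Oss}
Of $\Qb$ we used only that it is algebraically closed of characteristic zero. Both results therefore hold over any field of characteristic zero with a non-archimedean valuation, discrete or not.
\end{Oss}

\section{Some examples}

Examples in \cite{CPT} show that both implications of Theorem \ref{main} can fail without separability. The two below concern condition \eqref{star}. The first shows that Proposition \ref{key} applies to maps satisfying neither a) nor b).

\begin{Esempio}
Let $\Phi(x)=3x^4-16x^3+18x^2$ and let $v$ lie above $5$. Since $\Phi'(x)=12x(x-1)(x-3)$, the reduction is separable and the ramification points $0,1,3,\infty$ stay distinct modulo $v$. So \eqref{star} holds, although the branch points $\Phi(0)=0$ and $\Phi(1)=5$ collide.
\end{Esempio}

The second shows that \eqref{star} cannot be replaced by condition 2) in Proposition \ref{key}, and that S.G.R.\ cannot be omitted from b).

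\begin{Esempio}
Let $\Phi(x)=x(4x+3)^2$ and let $v$ lie above $2$. Then $\Phi_v(x)=x$ is separable. From $\Phi'(x)=3(4x+3)(4x+1)$ we get $\Ram=\{-3/4,-1/4,\infty\}$, and the branch points $0,-1,\infty$ stay distinct modulo $v$. Yet all three ramification points reduce to $\infty$, and the degree drops from $3$ to $1$.
\end{Esempio}

\end{document}
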